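# Colouring $(H,\overline H)$-Free Graphs: A Complete Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanché, Dabrowski, Johnson and Paulusma classified the complexity of Colouring and Clique Cover on $(H,\overline H)$-free graphs, except when $H$ or $\overline H$ is $sP_1+P_3$ with $s\ge3$ or $sP_1+P_4$ with $s\ge2$. We settle all the remaining cases by proving that Colouring is polynomial-time solvable on $(sP_1+P_4,\overline{s'P_1+P_4})$-free graphs for all $s,s'\geq 0$. The algorithm rests on a structural result: every such graph has a subgraph with the same chromatic number that arises from a graph of bounded size by replacing vertices with cliques.

## 1 Introduction

Given a graph $G$ and an integer $k$, the Colouring problem asks whether $V(G)$ can be partitioned into $k$ independent sets. The Clique Cover problem asks for $k$ cliques instead, so it is Colouring on the complement $\overline G$. Both problems are NP-complete, and much work has gone into finding hereditary graph classes on which they become tractable; see the survey [9]. Král', Kratochvíl, Tuza and Woeginger [10] showed that Colouring on $H$-free graphs is polynomial-time solvable when $H$ is an induced subgraph of $P_4$ or $P_1+P_3$, and NP-complete for all other $H$. For two forbidden induced subgraphs no such classification is known.

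Blanché, Dabrowski, Johnson and Paulusma considered the case where the two forbidden graphs are complements of each other. The two problems then have the same complexity, which they determined for all but two infinite families.

**Theorem 1 ([1]).** *Suppose that neither $H$ nor $\overline H$ is $sP_1+P_3$ with $s\ge3$ or $sP_1+P_4$ with $s\ge2$. If $H$ or $\overline H$ is an induced subgraph of one of $K_{1,3}$, $P_1+P_4$, $2P_1+P_3$, $P_2+P_3$, $P_5$ and $sP_1+P_2$ $(s\ge0)$, then Colouring on $(H,\overline H)$-free graphs is polynomial-time solvable. If not, then it is NP-complete.*

They left the excluded cases as an open problem. Our main theorem resolves all of them.

**Theorem 2.** *Let $H$ be any graph. If $H$ or $\overline H$ is an induced subgraph of $K_{1,3}$, $P_2+P_3$, $P_5$ or $sP_1+P_4$ for some $s\ge0$, then Colouring and Clique Cover on $(H,\overline H)$-free graphs are polynomial-time solvable. For every other $H$ both problems are NP-complete.*

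The new ingredient is the following result, in which the two forbidden graphs need not be complementary.

**Theorem 3.** *For all $s,s'\ge0$, Colouring is polynomial-time solvable on $(sP_1+P_4,\overline{s'P_1+P_4})$-free graphs.*

Several special cases were known. Dabrowski, Golovach and Paulusma [7] solved the problem on $(sP_1+P_2,\overline{s'P_1+P_2})$-free graphs. The cases $H=P_1+P_4$ [3] and $H=2P_1+P_3$ [2] of Theorem 2 are tractable because the corresponding classes have bounded clique-width. However, every class excluded from Theorem 1 contains all $(3P_1+P_2,K_4)$-free graphs, whose clique-width is unbounded [7].

For a fixed number $k$ of colours, one forbidden graph suffices. Couturier et al. [6] gave a polynomial-time algorithm for $(sP_1+P_5)$-free graphs. Recently, Rzążewski [13] proved that on $(sP_1+P_4)$-free graphs the problem is fixed-parameter tractable in $k$, and that there are only finitely many vertex-$k$-critical such graphs. These results do not cover unbounded $k$, where Colouring is NP-complete already on $4P_1$-free graphs [10].

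We derive Theorem 3 from a bound on the obstructions to colouring that does not depend on $k$. Two vertices are *twins* if their closed neighbourhoods are equal.

**Theorem 4.** *For every $s\ge1$ there is a constant $c$ such that every $(sP_1+P_4,\overline{sP_1+P_4})$-free graph $G$ has a subgraph $G'$, not necessarily induced, with at most $c$ twin classes and $\chi(G')=\chi(G)$. Such a subgraph can be found in polynomial time.*

We prove Theorem 4 in Section 3 by repeatedly deleting vertices or edges that do not affect the chromatic number. We locate them along a finite version of the indiscernible sequences of model theory [8], chosen by an argument of Paris–Harrington type [12]. The closest earlier argument is the reduction rule of [13], which also deletes components of a cograph built around a large independent set. Parts (b) and (d) of our Lemma 4, and the observation on non-adjacent vertices at the start of its proof, have counterparts there. When $k$ is unbounded we can no longer count colours, and we use a recolouring lemma (Lemma 5) instead. Theorems 2 and 3 are deduced in Section 4.

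Our constants come from Ramsey's Theorem and are very large. We leave open whether the degree of the polynomial in Theorem 3 can be made independent of $s$ and $s'$.

## 2 Preliminaries

All graphs are finite and simple. We write $P_r$ for the $r$-vertex path, $G+H$ for disjoint union and $sG$ for $s$ disjoint copies of $G$. A graph is *$(H_1,H_2)$-free* if neither $H_1$ nor $H_2$ is an induced subgraph of it. For $Y\subseteq V(G)$, the chromatic, clique and independence numbers of $G[Y]$ are $\chi(Y)$, $\omega(Y)$ and $\alpha(Y)$. From now on a *path* $abcd$ means an induced $P_4$ with its vertices in that order.

A *non-neighbour* of $v$ is a vertex other than $v$ that is not adjacent to $v$. Disjoint sets are *complete* (*anti-complete*) to each other if all (none) of the possible edges between them are present. A vertex or set *touches* a set if it is not anti-complete to it. A vertex is *mixed* on a set if it is neither complete nor anti-complete to it. A *co-component* is the vertex set of a component of the complement.

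A *$k$-colouring* is a partition into $k$ possibly empty independent sets, called *classes*. To *recolour* some classes is to repartition their union into the same number of independent sets.

A *cograph* is a $P_4$-free graph. We use the following standard facts (see [5]). Cographs are perfect, and their maximum cliques can be found in polynomial time. A connected cograph has diameter at most $2$. In a cograph, every maximal independent set meets every maximal clique.

Fix $s\ge1$. A *constant* is a number depending only on $s$. Let $\mathcal G$ be the class of $(sP_1+P_4,\overline{sP_1+P_4})$-free graphs, and let $G\in\mathcal G$ throughout. The class is closed under complementation, and its definition says:

$(*)$ *no path is anti-complete to an independent set of size $s$ or complete to a clique of size $s$.*

In particular, the common neighbours of a clique of size $s$ induce a cograph, so maximum cliques can be found in polynomial time in $\mathcal G$.

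The first lemma is an easy special case of a theorem of Chudnovsky, Scott and Seymour [4]. Put $m=2^{2s+1}$.

**Lemma 1.** *Every $Y\subseteq V(G)$ can be partitioned into at most $m$ cographs. Hence $\chi(Y)\le m\,\omega(Y)$, and $Y$ is the union of at most $m\,\alpha(Y)$ cliques.*

*Proof.* We show by induction that $2^{a+b+1}-1$ cographs suffice for an $(aP_1+P_4,\overline{bP_1+P_4})$-free graph. This is clear if $ab=0$. Otherwise choose a vertex, and apply induction to its non-neighbours with $(a-1,b)$ and to its neighbours with $(a,b-1)$. ∎

**Lemma 2.** *Let $A_1,\dots,A_r$ be pairwise complete sets and let $Y$ be an independent set disjoint from them. If each vertex of $Y$ touches at most $c$ of the sets, then $Y$ touches at most $c(s+1)$ of them.*

*Proof.* Take a minimal $Y'\subseteq Y$ that touches the same sets as $Y$. Each $y\in Y'$ has a neighbour $a_y$ in a set touched by no other vertex of $Y'$. For distinct $y,z\in Y'$, the path $ya_ya_zz$ is anti-complete to the rest of $Y'$. So $|Y'|\le s+1$. ∎

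We also need the following variant of the Paris–Harrington theorem [12].

**Lemma 3.** *Let $\ell,c,n_0$ be positive integers and let $f:\mathbb N\to\mathbb N$. There is a $T$ such that every $c$-colouring of the $\ell$-subsets of $\{1,\dots,T\}$ has a monochromatic set $h_1<\dots<h_n$ with $n\ge n_0+f(h_{n_0})$.*

*Proof.* Otherwise König's Lemma gives a colouring of the $\ell$-subsets of $\mathbb N$ with no such set. The infinite Ramsey Theorem gives an infinite monochromatic set, and a long enough initial segment of it yields a contradiction. ∎

## 3 The Proof of Theorem 4

We first describe how a graph in $\mathcal G$ attaches to a homogeneous sequence (Section 3.1) and prove the recolouring lemma (Section 3.2). We then find vertices to delete along independent sequences (Section 3.3), choose a suitable sequence (Section 3.4) and give the reduction (Section 3.5). Colourings are used only in the analysis; the algorithm does not compute them.

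### 3.1 Homogeneous Sequences

Two sequences $(x_1,\dots,x_r)$ and $(y_1,\dots,y_r)$, each of distinct vertices, are *similar* if the following holds, and also holds with their roles exchanged. For every set $A$ of at most $s+5$ vertices, the map $x_i\mapsto y_i$ extends to an isomorphism from $G[\{x_1,\dots,x_r\}\cup A]$ onto an induced subgraph of $G$. For constant $r$ this is an equivalence relation with a constant number of classes, and it can be tested in polynomial time.

A sequence of distinct vertices is *homogeneous* if, for each $r\le2s+14$, all its $r$-term subsequences are similar. Such a sequence is a clique or an independent set. Homogeneity is preserved by reversal, by taking subsequences and by complementing $G$. By Ramsey's Theorem, every sufficiently long sequence has a homogeneous subsequence of any prescribed length.

Let $I=(x_1,\dots,x_n)$ be a homogeneous independent sequence with $n\ge2s+10$. We define the following sets.

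- $Z$ consists of the vertices with at most one neighbour in $I$. Thus $I\subseteq Z$.
- $F$ consists of the vertices with at most $s+1$ non-neighbours in $I$.
- For $2\le a\le n-s-2$, the set $L_a$ consists of the vertices whose neighbours in $I$ are exactly $x_1,\dots,x_a$.
- For $s+3\le b\le n-1$, the set $R_b$ consists of the vertices whose neighbours in $I$ are exactly $x_b,\dots,x_n$.

Put $L=\bigcup L_a$ and $R=\bigcup R_b$. Reversing $I$ exchanges $L$ and $R$, so every statement below has a *mirror image*. If $z\in Z$ touches $L$, its *left threshold* is the least $a$ such that $z$ touches $L_a$. If $z$ touches $R$, its *right threshold* is the greatest $b$ such that $z$ touches $R_b$.

**Lemma 4.** *The following statements and their mirror images hold.*

(a) *The sets $Z,F,L,R$ partition $V(G)$. A graph on at most $s$ vertices is an induced subgraph of every $G[L_a]$ or of none.*

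(b) *$G[Z]$ and $G[L]$ are cographs, and $x_1,\dots,x_n$ lie in distinct components $D_1,\dots,D_n$ of $G[Z]$.*

(c) *No vertex of $L$ is mixed on a component of $G[Z]$. In particular, thresholds are constant on components.*

(d) *A vertex of $F$ that is mixed on some component of $G[Z]$ is complete to all but at most $s+1$ components. Hence every vertex of $F$ is complete to all but at most $s+1$ of the sets $D_j$.*

(e) *$L_a$ is complete to $L_{a'}$ for $a'\ne a$, and anti-complete to $R_b$ for $b>a+s$.*

(f) *If $z\in Z$ touches $L_a$, then $z$ is complete to $L_{a'}$ for $a'>a$, and anti-complete to $R_b$ for $b>a+s+1$.*

(g) *A vertex of $R$ touches at most $3s+1$ sets $L_a$. A vertex of $F$ with a non-neighbour in $L_l$ touches at most $3s+1$ sets $L_a$ with $a>l$.*

(h) *The non-neighbours in $Z$ of a vertex of $F$ have at most $s$ distinct left thresholds that are at least $s+3$.*

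*Proof.* The *trace* of a vertex is its set of neighbours in $I$. Let $u,v\notin I$ have $s$ common non-neighbours in $I$. If $u$ and $v$ are adjacent, their traces are nested; if not, their traces are equal or disjoint. Indeed, otherwise $u$, $v$ and two vertices of $I$ form a path violating $(*)$. This proves (e). It also shows that these two traces cannot *cross*, that is, intersect without being nested.

(a) Call a binary word *realised* if it records the adjacencies of some vertex to some subsequence of $I$. A realised word of length at most $s+4$ is realised on every subsequence of that length.

Consider a realised word $0^i10^j10^l$ with $i+j+l=s+2$. Suppose two of its three blocks of zeros are non-empty, and choose two such blocks, including the middle one if $j>0$. Deleting a zero from one or the other gives two realised words. Realising them on the same subsequence gives crossing traces with $s$ common non-neighbours, which is impossible.

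Next suppose that $10^{s+2}1$ is realised, by $u$ on $x_1,\dots,x_{s+4}$ and by $v$ on $x_2,\dots,x_{s+5}$. By the previous paragraph, $u$ is adjacent to $x_{s+5}$ and $v$ to $x_1$. Their traces cross and they have $s+1$ common non-neighbours, a contradiction.

So only $110^{s+2}$ and $0^{s+2}11$ remain. It follows that if a vertex has at least two neighbours and $s+2$ non-neighbours in $I$, then its trace is an initial or final segment. This gives the partition. Membership of $L_a$ is therefore determined by adjacency to $x_{a-1},\dots,x_{a+s+2}$, and homogeneity gives the second statement.

(b) A path in $Z$ or in $L$ would be anti-complete to $s$ terms of $I$. Two terms of $I$ have no common neighbour in $Z$, so they lie in distinct components.

(c), (d) Let $v\notin Z$ be mixed on a component $D$. Choose an edge $dd'$ of $D$ with $v$ adjacent to $d$ but not to $d'$, and a neighbour $x\in I\setminus D$ of $v$. Then $d'dvx$ is a path. By $(*)$, $v$ has non-neighbours in at most $s-1$ components that miss this path. This proves (d). It also proves (c), since a vertex of $L$ has at least $s+2$ non-neighbours in $I$.

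(f) Let $u\in L_a$ be adjacent to $z$. If $u'\in L_{a'}$ is not adjacent to $z$, then $z\notin D_{a'}$ by (c). So $zuu'x_{a'}$ is a path, anti-complete to all but at most one of the last $s+2$ terms. If $v\in R_b$ is adjacent to $z$, choose $i\in\{1,2\}$ with $z\notin D_i$. Then $x_iuzv$ is a path, anti-complete to all but at most one of $x_{a+1},\dots,x_{b-1}$. Both contradict $(*)$.

(g) Let $v$ be the vertex and $u_0\in L_l$ a non-neighbour. If $v\in R_b$, we may take $l=2$ by (a) and (e), and we disregard the at most $s$ sets $L_a$ with $a<b$ that $v$ touches. Let $a>l$ be the least remaining index such that $v$ has a neighbour $u\in L_a$. Then $v$ has a neighbour $x_i$ with $a<i\le a+s+2$. The path $u_0uvx_i$ is complete to every neighbour of $v$ in $L_{a'}$ with $a'\ge i$, so $v$ touches fewer than $s$ such sets. The total is at most $s+(s+2)+(s-1)$.

(h) Suppose $f\in F$ has non-neighbours $z_0,\dots,z_s$ with left thresholds $s+3\le a_0<\dots<a_s$. They are pairwise non-adjacent by (c). Let $u\in L_{a_0}$ be adjacent to $z_0$. Let $x$ and $x'$ be neighbours of $f$ among the first and last $s+2$ terms, respectively. By (c), no $z_i$ lies in the component of $x$ or of $x'$. So one of $z_0uxf$ and $z_0ufx'$ is a path, and it is anti-complete to $z_1,\dots,z_s$. This contradicts $(*)$. ∎

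If $I$ is a homogeneous clique, we apply Lemma 4 in $\overline G$, and write $X,E_j,S,U_a,U'_b,U,U'$ in place of $Z,D_j,F,L_a,R_b,L,R$. Thus, in $G$:

- the vertices of $X$ have at most one non-neighbour in $I$, and $E_j$ is the co-component of $G[X]$ containing $x_j$;
- the vertices of $S$ have at most $s+1$ neighbours in $I$;
- the non-neighbours in $I$ of a vertex of $U_a$ are exactly $x_1,\dots,x_a$.

Lemmas 2 and 4(d) give:

$(\dagger)$ *an independent subset of $S$ touches at most $(s+1)^2$ of the sets $E_j$.*

### 3.2 A Recolouring Lemma

**Lemma 5.** *There is a constant $t$ such that, for every $Y\subseteq V(G)$, any family of pairwise disjoint independent sets of $G$ can be recoloured so that at most $t\,\chi(Y)$ of the classes meet $Y$.*

*Proof.* It suffices to find $t$ such that, for independent $Y$, any $t$ classes can be recoloured so that one of them avoids $Y$. Repeating this confines $Y$ to fewer than $t$ classes. A general $Y$ is split into $\chi(Y)$ independent sets, which we treat in turn, each time leaving alone the classes that meet the earlier sets.

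So suppose that $Y$ is independent and that some family of $t$ classes has no such recolouring. Then no non-empty subfamily has one.

A *frame* of *order* $n$ and *width* $h$ consists of a subfamily $C_1,\dots,C_n$ and pairwise anti-complete subsets $X^1,\dots,X^h$ of its union, with the two properties below. Here $X^a_i=X^a\cap C_i$ is the $i$th *part* of $X^a$, and $W$ is the set of vertices of the union that lie in no $X^a$.

1. For each $a$, the parts of $X^a$ are non-empty and pairwise complete.
2. For each $a$ and $v\in W$, the neighbours of $v$ in $X^a$ form the union of a possibly empty initial or final segment of $X^a_1,\dots,X^a_n$.

A subfamily of a frame is again a frame. We say that $v$ *begins* (*ends*) $X^a$ if its segment is a non-empty initial (final) one. If $v\in C_i$, then its segment does not contain the $i$th part. Below, $p_i$ denotes a vertex of $X^a_i$.

**Claim 1.** *If $v,v'\in W$ begin $X^a$ with segments of lengths $j'>j\ge s$, then they are non-adjacent. The same holds for final segments.*

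Otherwise $vv'p_{j'}p_n$ is a path complete to $\{p_1,\dots,p_s\}$. ◊

**Claim 2.** *There is no frame of order $2$ and width $s+4$.*

Suppose $v\in W\cap C_i$ has neighbours $p\in X^a$ and $p'\in X^b$ with $a\ne b$. Then $p_ipvp'$ is a path, and it is anti-complete to the $i$th parts of the other $s+2$ sets. This contradicts $(*)$. So each vertex of $C_1\cup C_2$ lies in or touches at most one $X^a$, and $(*)$ shows that $C_1\cup C_2$ induces a cograph. Extend $Y\cap(C_1\cup C_2)$ to a maximal independent set of this cograph. The remaining vertices are independent and avoid $Y$, a contradiction. ◊

**Claim 3.** *For each $r$ there is a $w$ such that a frame of width $h\le s+3$ with $\omega(W)>w$ yields a frame of order $r$ and width $h+1$.*

Restrict the frame to the classes meeting a large clique $Q\subseteq W$, and let $q_i\in Q\cap C_i$. By Ramsey's Theorem we may assume that $Q$ is homogeneous and that, for each $a$ and $l\neq i$, whether $q_i$ is complete to $X^a_l$ depends only on whether $l<i$. By Claim 1, $Q$ is then anti-complete to every $X^a$.

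Define $X$, $E_i$ and $S$ with respect to $Q$. Then $X^a\subseteq S$ for all $a$. Each vertex of $X\cap C_i$ is $q_i$ or a non-neighbour of $q_i$, so $X\cap C_i\subseteq E_i$. By $(\dagger)$, each set $C_i\cap S$ touches at most $(s+1)^2$ of the sets $E_l$. So we can select a fraction $1/(2(s+1)^2+1)$ of the classes such that their union contains no edge between $S$ and $X$. Let $X^{h+1}$ be the intersection of $X$ with this union. Property 2 holds by Lemma 4(a) and (c). ◊

**Claim 4.** *For each $w\ge1$, the frames of width $h\le s+3$ with $\chi(W)\le w$ have bounded order.*

Suppose the order is large. Colour each pair $l<i$ with the set of pairs $\{a,b\}$ for which some vertex of $W\cap C_i$ is complete to $X^a_l\cup X^b_l$, and pass to a large monochromatic subfamily. Suppose its colour contains $\{a,b\}$. Then for each $i\ge2$ some $v_i\in C_i$ begins both $X^a$ and $X^b$ with length $i-1$. For $p'\in X^b_{2s}$, the path $p_{2s+1}p_{2s}v_{2s+1}p'$ is anti-complete to $\{v_{s+1},\dots,v_{2s}\}$, an independent set by Claim 1. This contradicts $(*)$.

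Hence no vertex begins two of the sets $X^a$. By symmetry we may assume that no vertex ends two of them, and that the order is $2r$ with $r$ large.

Let $W_a^+$ consist of the vertices that begin $X^a$ with length greater than $r$. They lie in classes $C_i$ with $i>r$, so they are anti-complete to the first $r$ parts of every other $X^b$. Those with length $j$ lie in $2r-j$ classes, so they can be coloured with $\min(w,2r-j)$ colours. Vertices with different lengths are non-adjacent by Claim 1. Hence $W_a^+$ splits into $w$ independent sets, the $i$th of which is anti-complete to $X^a_{2r+1-i}$. Define and split $W_a^-$ symmetrically, using final segments.

Every other vertex of $W$ is anti-complete to the first $r$ or the last $r$ parts of each $X^a$. Group these vertices into $2^h$ sets accordingly, and split each group into $w$ independent sets.

We have now partitioned $W$ into $(2h+2^h)w$ independent sets. As $r$ is large, we can add to each of them one part of every $X^a$ that is anti-complete to it, using no part twice. To do so, reserve the last $w$ parts of $X^a$ for $W_a^+$ and the first $w$ for $W_a^-$, and make all other choices greedily from the appropriate half. Each of the remaining classes is formed from one unused part of every $X^a$. There are more than $h$ remaining classes, and $Y$ meets at most one part of each $X^a$. So one class avoids $Y$, a contradiction. ◊

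By Lemma 1 and Claims 3 and 4, a frame of width $h\le s+3$ and sufficiently large order yields a frame of width $h+1$ and any prescribed order. The original family is a frame of width $0$, so for large $t$ we contradict Claim 2. ∎

### 3.3 Independent Sequences

In this section $I$ is a homogeneous independent sequence whose length $n$ is at least a sufficiently large constant. An index $j$ is *inner* if $20s\le j\le n-20s$.

Whether a vertex lies in $Z$, $F$, $L$ or $R$ is determined by its neighbours among the first and last $s+2$ terms. Homogeneity therefore lets us *shift* a configuration $A$ of at most five vertices, as follows. Let $J\subseteq[s+3,n-s-2]$ have at most ten elements, and let $\phi:J\to[s+3,n-s-2]$ be increasing. Compare the subsequences indexed by $J$ and by $\phi(J)$, each extended by the first and last $s+2$ terms. We obtain a copy of $G[A]$ in which each vertex stays in the same one of $Z,F,L,R$. A vertex of $L_a$ goes to $L_{\phi(a)}$, provided that $a,a+1\in J$ have consecutive images. The same holds for $R_b$, with $b-1,b$.

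**Lemma 6.** *Suppose that $\omega(D_j)\ge s$ for all $j$. The following statements and their mirror images hold, where indices are inner unless stated otherwise.*

(a) *If $L_a$ touches $R_b$, where at least one of $a,b$ is inner, then $a<b\le a+s$.*

(b) *If $f\in F$ has a non-neighbour in $L_l$, then $f$ is anti-complete to $L_a$ for $a\ge l+2$.*

*If some $L_a$ touches some $R_b$, then the following also hold.*

(c) *If $f\in F$ has non-neighbours in $L_l$ and $R_b$ with $b\ge l+3$, then $f$ is anti-complete to $R_{b'}$ for $b'\ge b+2$.*

(d) *Let $z\in Z$ have right threshold $e$. An independent set containing $z$ and a vertex of $R_b$ with $b\ge e+3$ avoids $F$, and avoids $L_a$ for every $a\ge e+3$, inner or not.*

*Proof.* By $(*)$, no path is complete to any $D_j$.

(a) By symmetry let $a$ be inner. By Lemma 4(e), we need only exclude an edge $uv$ with $u\in L_a$, $v\in R_b$ and $b\le a$. By Lemma 4(g) and its mirror image, we can choose $u'\in L_{a'}$ with $a'>a$ that is non-adjacent to $v$. We can then choose $v'\in R_{b'}$ with $b'\le a$ and $b'\ne b$ that is non-adjacent to $u$ and $u'$. The path $u'uvv'$ is complete to $D_a$, a contradiction.

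(b) Suppose not. By shifting we obtain, for $i=1,\dots,6s+5$, vertices $f_i\in F$ and $u_i\in L_{a_i}$, where the $a_i>20s$ are distinct, $f_i$ is adjacent to $u_i$, and $f_i$ has a non-neighbour in $L_{20s}$. By Lemma 4(g), each $f_i$ is adjacent to at most $3s$ vertices $u_j$ with $j\ne i$. So there are $i,j,l$ such that $f_i$ is non-adjacent to $u_j$ and $u_l$, and $f_j$ is non-adjacent to $u_i$ and $u_l$. One of $f_iu_iu_jf_j$ and $f_jf_iu_iu_l$ is a path. By Lemma 4(d), it is complete to one of $D_1,\dots,D_{2s+3}$, a contradiction.

Now suppose there is an edge $uv$ between some $L_a$ and $R_b$. Shifting it and extending it to a path $u'uvv'$ by Lemma 4(g), we obtain:

(P) *for every interval $J$ of $20s$ inner indices, $\bigcup_{j\in J}(L_j\cup R_j)$ contains a path.*

(c) Suppose not. For $i=1,\dots,s$ put $b_i=50s+6(i-1)$, and shift $(l,b,b')$ to $(20s,b_i,b_i+2)$ to obtain $f_i\in F$. By (b) and its mirror image, $f_i$ is anti-complete to $L_j$ for inner $j\ge20s+2$ and to $R_j$ for inner $j\le b_i-2$, and it is complete to $R_{b_i+4}$.

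If $f_i$ and $f_j$ are adjacent with $i<j$, take $v\in R_{b_i+4}$ and $v'\in R_{b_1-2}$. Then $f_jf_ivv'$ is a path complete to one of the last $2s+3$ sets $D_l$, which is impossible. So $f_1,\dots,f_s$ are distinct and pairwise non-adjacent. By (P) they are anti-complete to a path, contradicting $(*)$.

(d) We first show that $z$ touches $L_{e+2}$. Suppose not. Shift $z$ together with a neighbour in $R_e$ and non-neighbours in $R_{e+1}$ and $L_{e+2}$. By the mirror image of Lemma 4(f), the new vertex has right threshold $\phi(e)$ or $\phi(e)+1$. We thus obtain $s$ vertices of $Z$ with distinct right thresholds, bounded by a constant, each with a non-neighbour in $L_{n-20s}$. They are pairwise non-adjacent. By Lemma 4(f) and (P), they are anti-complete to a path, a contradiction. So $z$ is complete to $L_a$ for all $a\ge e+3$.

Now suppose the independent set contains some $f\in F$. Shifting in the same way gives non-adjacent pairs $z_i\in Z$, $f_i\in F$ for $i=1,\dots,ms^2(s+1)+1$. The $z_i$ have distinct inner right thresholds, all at most a constant $e'$, and each $f_i$ has a non-neighbour in $R_{n-20s}$.

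Each $f_i$ has a non-neighbour in $L_{e'+3}\cup\dots\cup L_{e'+2s+5}$. Otherwise take $u\in L_{e'+3}$ and a neighbour $x_j$ of $f_i$ with $e'+4\le j\le e'+s+6$ and $z_i\notin D_j$. The path $z_iuf_ix_j$ is then complete to the $s$ sets $L_{e'+s+6},\dots,L_{e'+2s+5}$, contradicting $(*)$.

By (b), its mirror image and (P), all the $f_i$ are therefore anti-complete to a single path. By $(*)$ and Lemma 1, they are covered by $ms$ cliques. By the mirror image of Lemma 4(h), each $f_i$ has at most $s$ non-neighbours among the $z_j$. Lemma 2, applied in $\overline G$, shows that a clique contains $f_i$ for at most $s(s+1)$ values of $i$. This is a contradiction. ∎

**Lemma 7.** *There is a constant $n_1\geq 2s+10$ with the following property. Let $I$ be a homogeneous independent sequence of length at least $n_1$ such that either $L=R=\emptyset$ or $\omega(D_j)\ge s$ for all $j$. Then we can find in polynomial time an index $j^*$ with $\chi(G\setminus D_{j^*})=\chi(G)$.*

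*Proof.* Write $L[i,j)=L_i\cup\dots\cup L_{j-1}$ and $R(i,j]=R_{i+1}\cup\dots\cup R_j$. Put
$$w(j)=\chi(D_j),\qquad \lambda(i,j)=\chi(L[i,j)),\qquad \rho(i,j)=\chi(R(i,j]).$$
These are chromatic numbers of cographs. By Lemma 4(e), $\lambda$ and $\rho$ are additive over adjacent intervals.

Let $r$ be a sufficiently large constant. By Ramsey's Theorem, and reversing $I$ if necessary, we can *mark* $2r+1$ inner indices, any two at least $s+5$ apart, on which $w$ is non-decreasing. We can also ensure that each of the following inequalities holds either for all or for no choices of the marked indices $i<j<l<l'$ that occur in it:
$$(1)\ \ w(j)>w(i)+\lambda(i,j),\qquad (2)\ \ w(l)<w(i)+\lambda(i,j),\qquad (3)\ \ \rho(l,l')\le\lambda(i,j).$$
A *gap* is the interval between two consecutive marked indices. Let $j^*$ be the middle marked index and let $k=\chi(G\setminus D_{j^*})$. Suppose, for a contradiction, that $G$ is not $k$-colourable.

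Consider a $k$-colouring of $G\setminus D_{j^*}$. A class $C$ meets at most one set $L_a$ and at most one set $R_b$. Denote their indices by $a(C)$ and $b(C)$, with $a(C)=0$ if $C\cap L=\emptyset$ and $b(C)=n+1$ if $C\cap R=\emptyset$. Call $C$ *long* if $C\cap F=\emptyset$ and $b(C)-a(C)\ge s+3$, and *short* otherwise. Let $\mathcal A_j$ be the family of long classes with $a(C)<j<b(C)$.

By Lemma 4(c), a long class lies in $\mathcal A_j$ exactly when it contains no neighbour of $D_j$ outside $D_j$. Since the colouring does not extend to $D_{j^*}$, we have
$$|\mathcal A_{j^*}|<w(j^*).$$

Choose the colouring to maximise $|\mathcal A_{j^*}|$ and, subject to this, $\sum_j|\mathcal A_j|$. Recolouring short classes then produces only short classes. It gives another extremal colouring with the same long classes, to which all our claims apply. Call an index $j$ *good* if $|\mathcal A_j|\ge w(j)$.

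**Claim 1.** *At most $t(s+1)$ indices other than $j^*$ are not good.*

For each such $j$, some $y_j\in D_j$ lies in a short class. By Lemma 5 we can recolour the short classes so that the vertices $y_j$ lie in at most $t$ of them. A short class meets at most $s+1$ sets $D_j$, by Lemma 4(c) and (d). ◊

**Claim 2.** *Let $C'$ be long with $a'=a(C')>0$, and let $C\notin\mathcal A_{a'}$ be a class with $a(C)<a'$. Then $C\cap(F\cup R)$ touches $L_{a'}$.*

Suppose not. Let $M$ consist of $C\cap L$ and the vertices of $C\cap Z$ that touch $C'\cap L$. Move $M$ to $C'$, and move $C'\cap L$ to $C$. The new class $C$ is independent.

So is the new class $C'$. Indeed, $M$ is anti-complete to $C'\cap R$ by Lemma 4(e) and (f), as $C'$ is long. Moreover, $C'\cap Z$ is anti-complete to $M\cap L$ by Lemma 4(f), and to $M\cap Z$ by Lemma 4(c).

If the old $C$ was long, then $b(C)\le a'$. So no $\mathcal A_j$ contained both old classes. The new $C'$ lies in every $\mathcal A_j$ that contained either of them, and also in $\mathcal A_{a'}$. This contradicts extremality. ◊

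**Claim 3.** *If $j>j^*$ is marked, then $|\mathcal A_j\cap\mathcal A_{j+s+3}|<w(j^*)+\lambda(j^*,j)$.*

Let $V'$ be the union of these classes and $D_{j^*}$. Each vertex of $V'$ equals or is adjacent to at most one of $x_j,\dots,x_{j+s+3}$. So $G[V']$ is a cograph by $(*)$. A clique of $V'$ that meets $D_{j^*}$ lies in $D_{j^*}\cup L[j^*,j)$, and every other clique is already coloured by these classes. If the claim failed, we could colour $V'$ with their colours, and $G$ would be $k$-colourable. ◊

A *position* is a value $a(C)\ge j^*$ attained by a long class $C$. Let $l_1$ be the first good marked index after $j^*$, and let $l_2,l_3$ be the next two marked indices. Put $c_0=(3s+1)(s+1)$.

**Case 1.** *More than $c_0$ positions exceed $l_1+s+3$.*

Let $C$ be a class with $a(C)<l_1$ that meets $L$ or avoids $F$. By Lemmas 2 and 4(g), $C\cap(F\cup R)$ touches at most $c_0$ sets $L_{a'}$ with $a'>a(C)$. So Claim 2 gives $C\in\mathcal A_{a'}$ for some $a'>l_1+s+3$.

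In particular $\mathcal A_{l_1}\subseteq\mathcal A_{l_1+s+3}$, and Claim 3 gives $w(l_1)<w(j^*)+\lambda(j^*,l_1)$. Now let $i<j^*$ be good and marked. The classes in $\mathcal A_i$ and the classes meeting $L[i,j^*)$ form disjoint subfamilies of $\mathcal A_{j^*}$. Hence $w(i)+\lambda(i,j^*)<w(j^*)$. So (1) holds for $(i,j^*)$ and fails for $(j^*,l_1)$, a contradiction.

**Case 2.** *At most $c_0$ positions exceed $l_1+s+3$.*

As $r$ is large, there are marked $l>j>l_1$ such that $l$ is good and no position lies in $[j,l)$. Then $\mathcal A_l\subseteq\mathcal A_j\cap\mathcal A_{j+s+3}$, so $w(l)<w(j^*)+\lambda(j^*,j)$ by Claim 3. Hence (2) always holds. Since $w(l)\ge w(j^*)$, we also get $L\ne\emptyset$, so Lemma 6 applies.

As $|\mathcal A_{l_1}|\ge w(l_1)>|\mathcal A_{j^*}|$, there is a position $a$ with $j^*\le a<l_1$. Note that $a+s<l_2$.

**Claim 4.** *Every class $C\notin\mathcal A_{j^*}$ with $a(C)<j^*$ is short. If, moreover, $a(C)$ is inner and at most $j^*-2$, then for every inner position $a'$ the set $C\cap R$ touches $L_{a'}$, and $a'<b(C)\le a'+s$.*

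If $C$ were long, then $b(C)\le j^*\le a$. By Claim 2, $C\cap R$ would touch $L_a$, contradicting Lemma 6(a). The second statement follows from Claim 2 and Lemma 6(a) and (b). ◊

Choose marked $i<j<j'<j^*$ such that $i$ is good and there are $t$ gaps between $j$ and $j'$. Let $K$ be a maximum clique of $L[i,j')$, and let $\mathcal L$ be the family of classes outside $\mathcal A_{j^*}$ that meet $K$. By Claim 4 they are short, and $\mathcal A_i\subseteq\mathcal A_{j^*}$. No class of $\mathcal A_i$ meets $K$. Using (2), we obtain
$$|\mathcal L|\ \ge\ \lambda(i,j')-\big(|\mathcal A_{j^*}|-|\mathcal A_i|\big)\ >\ \lambda(i,j')-\big(w(j^*)-w(i)\big)\ >\ \lambda(j,j').$$

**Case 2a.** *Inequality (3) always holds.*

Then $|\mathcal L|>t\,\rho(j^*,l_2)$. By Lemma 5 we can recolour $\mathcal L$ so that some class $C$ avoids $R(j^*,l_2]$. This class is short and contains a vertex of $K$. Claim 4 gives $j^*<b(C)\le a+s<l_2$, a contradiction.

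**Case 2b.** *Inequality (3) never holds.*

Fix $C_1\in\mathcal L$ and put $b_1=b(C_1)$. By Claim 4, $L_a$ touches $R_{b_1}$ and $a<b_1\le a+s$, and every inner position is less than $b_1$. Let $j^-$ be the marked index preceding $j^*$, and put $\mu=\lambda(j^-,l_2)\ge1$.

We have $|\mathcal A_{l_2}\setminus\mathcal A_{j^*}|\le t\mu$. Indeed, these classes meet $L$ only in $L[j^*,l_2)$. If there were more of them, Lemma 5 would recolour them so that one avoids $L$, and this would increase $|\mathcal A_{j^*}|$.

Take $5t+1$ consecutive gaps after $l_3$, and a good marked index $l$ beyond them. Since (3) fails, for each of these gaps $(h,h']$ we can choose a clique of size $\mu$ in $R(h,h']$. Their union $K'$ is a clique of size $(5t+1)\mu$.

Every inner position is less than $l_2$. So a long class meeting $K'$ lies in $\mathcal A_{l_2}\setminus\mathcal A_{j^*}$ or in $\mathcal A_{j^*}\setminus\mathcal A_l$. For the same reason, and because $|\mathcal A_l|>|\mathcal A_{j^*}|$,
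$$|\mathcal A_{j^*}\setminus\mathcal A_l|<|\mathcal A_l\setminus\mathcal A_{j^*}|\le|\mathcal A_{l_2}\setminus\mathcal A_{j^*}|\le t\mu.$$
Hence the family $\mathcal R$ of short classes meeting $K'$ has more than $3t\mu$ members.

Let $Y$ be the set of vertices of $Z\cup L$ that lie in a class of $\mathcal R$ and touch $R_{b_1}$. By Lemma 6(a), $Y\cap L\subseteq L[j^-,l_2)$. If $z\in Y\cap Z$ lies in the class $C$, then its right threshold $e$ satisfies $b_1\le e\le b(C)$. Moreover $b(C)\le e+s+4$, since otherwise $C$ would be long by Lemma 6(d). The vertices of a clique in $Y\cap Z$ all have the same $e$. So their classes meet $K'$ in at most two gaps, and $\chi(Y\cap Z)=\omega(Y\cap Z)\le2\mu$. Thus $\chi(Y)\le3\mu$.

By Lemma 5 we can recolour $\mathcal R$ so that some class $C_3$ avoids $Y$. This class is short and meets $K'$. We now exchange $C_1\cap R$ and $C_3\cap R$, and check that both classes stay independent.

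- The set $C_1\cap R$ is anti-complete to $C_3\cap(Z\cup L)$ by the choice of $C_3$, and to $C_3\cap F$ by the mirror image of Lemma 6(b).
- The set $C_3\cap R$ is anti-complete to $C_1\cap L$ by Lemma 4(e), to $C_1\cap Z$ by the mirror image of Lemma 4(f), and to $C_1\cap F$ by Lemma 6(c).

So we have recoloured two short classes. The new class $C_1$ is short, meets $K$ and has $b(C_1)>l_3>a+s$. This contradicts Claim 4. ∎

### 3.4 Choosing the Sequence

To handle cliques, we need a homogeneous sequence whose first few terms can be replaced in many ways.

**Lemma 8.** *For all constants $n_0$ and $q$ there is a constant $c$ with the following property. If $G$ has more than $c$ twin classes, then in polynomial time we can find*

- *a positive integer $g$ and a union $Y\ne V(G)$ of at most $g$ twin classes,*
- *a homogeneous sequence $(x_1,\dots,x_n)$ from distinct twin classes with $n\ge n_0+qg$, and*
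- *cliques $B_i\ni x_i$ with $|B_i|\ge\omega(G\setminus Y)$, for $i\le n_0$,*

*such that the following holds for every $J\subseteq\{1,\dots,n_0\}$. If the terms $x_i$ with $i\in J$ are replaced by independent, uniformly random vertices of the corresponding $B_i$, then $(x_1,\dots,x_{n_0})$ remains homogeneous with probability at least $1/g$.*

*Proof.* Put $\ell=2s+14$ and $g(h)=4\cdot6^h$. Apply Lemma 3 with $f(h)=q\,g(h)+\ell$ and one colour for each possible similarity class of $\ell$-term sequences. Let $T$ be the resulting number, and put $c=g(T)$.

For $h=1,\dots,T$ in turn, let $Y_h$ be the union of the twin classes that contain at least a fraction $1/(h2^{h+2})$ of some $K_{h'}$ with $h'<h$. Let $K_h$ be a maximum clique of $G\setminus Y_h$. The sets $Y_h$ increase with $h$, and $Y_h$ consists of at most $h^22^{h+2}\le g(h)$ twin classes. So every $K_h$ is non-empty.

Choose $u_h\in K_h$ independently and uniformly at random. For $h'<h$, the vertex $u_{h'}$ lies in the twin class of $u_h$ with probability less than $1/(h2^{h+2})$. These probabilities sum to at most $1/4$.

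Now let $J\subseteq H\subseteq\{1,\dots,T\}$ with $|H|=n_0$ and $\max H=h$. Call $(H,J)$ *bad* if $(u_i)_{i\in H}$ is homogeneous, but stays so with probability less than $1/g(h)$ when the terms indexed by $J$ are resampled. Conditioning on the other terms shows that $(H,J)$ is bad with probability at most $1/g(h)$. There are at most $3^h$ such pairs for each $h$, so these probabilities also sum to at most $1/4$.

Hence some choice of $u_1,\dots,u_T$ uses distinct twin classes and has no bad pair. As $T$ is a constant, we can find one by exhaustive search. Colour the $\ell$-subsets of indices by similarity, and take the monochromatic set $h_1<h_2<\cdots$ given by Lemma 3. Put $x_i=u_{h_i}$ and discard the last $\ell$ terms. Every subsequence with at most $\ell$ terms is then an initial segment of an $\ell$-term subsequence of the monochromatic set, so the remaining sequence is homogeneous. Finally take $g=g(h_{n_0})$, $Y=Y_{h_{n_0}}$ and $B_i=K_{h_i}$. ∎

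### 3.5 The Reduction

**Lemma 9.** *There is a constant $c$ such that, if $G$ has more than $c$ twin classes, then we can find in polynomial time a proper subgraph $G'\in\mathcal G$ of $G$ with $\chi(G')=\chi(G)$.*

*Proof.* Put $p=2st+s$ and $n_0=n_1+p+(s+1)^2+4s+10$. Apply Lemma 8 with a sufficiently large constant $q$. Write $I=(x_1,\dots,x_n)$ and $\omega_0=\omega(G\setminus Y)\ge1$.

**Case 1.** *$I$ is independent.*

Suppose $\omega_0\ge sg$. Taking $J=\{i\}$ in Lemma 8, we find $s$ vertices of $B_i$ that are distinct from, and non-adjacent to, every $x_j$ with $j\le n_0$ and $j\ne i$. They lie in the set $D_i$ defined by $(x_1,\dots,x_{n_0})$. So Lemma 7 applies to this sequence.

Suppose $\omega_0<sg$. Then every clique meets fewer than $(s+1)g$ twin classes. If $L$ or $R$ were non-empty for $I$, then Lemma 4(a) and (e) would give a clique meeting $n-s-3$ twin classes. As $q$ is large, $L=R=\emptyset$, and Lemma 7 applies to $I$.

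**Case 2.** *$I$ is a clique.*

We use the notation $X,E_j,S,U,U'$, and references to Lemma 4 are now to its version for $\overline G$. Suppose some $U_a$ or $U'_b$ contains a clique of size $s$. By Lemma 4(a) and (e), there are $n-s-3$ pairwise anti-complete such cliques. Choose a vertex from each and pass to a homogeneous subsequence of length $n_1$. Each of its sets $D_j$ contains one of the cliques, so Lemma 7 applies. We may therefore assume that $\chi(U)<s$ and $\chi(U')<s$.

**Claim 1.** *Let $\mathcal A$ be a family of fewer than $\omega_0/(gn_0)$ independent sets, let $\mathcal B$ be a family of at most $p+1$ independent sets, and let $A\subseteq S$ be independent. Then some $y\in X$ lies in no member of $\mathcal A\cup\mathcal B$, and its co-component in $G[X]$ is anti-complete to $A$.*

For $s+4\le i\le n_0-s-3$, replace $x_i$ by a random $y_i\in B_i$. An independent set contains at most one vertex of $B_i$. So the probability that some $y_i$ lies in a member of $\mathcal A$ is less than $1/g$. We can therefore choose the $y_i$ to avoid $\mathcal A$ so that the resulting sequence $I'$ of length $n_0$ is homogeneous. It is a clique, and it begins and ends with $s+3$ terms of $I$. By Lemma 4(a):

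$(\ddagger)$ *if a vertex has at least $s+2$ neighbours and two non-neighbours in $I'$, then its non-neighbours form an initial or final segment of $I'$.*

No $y_i$ lies in $S$, fewer than $2s$ lie in $U\cup U'$, and at most $p+1$ lie in members of $\mathcal B$. After discarding these, more than $(s+1)^2$ remain, all in $X$.

The remaining $y_i$ lie in distinct co-components of the cograph $G[X]$. Otherwise two of them would have a common non-neighbour in $X$, which by $(\ddagger)$ would have $s+3$ non-neighbours in $I$.

A vertex of $S$ has non-neighbours among both the first and the last $s+3$ terms of $I'$. By $(\ddagger)$, it is adjacent to at most $s+1$ of the $y_i$. By Lemma 4(d), it touches at most $s+1$ of their co-components. By Lemma 2, $A$ touches at most $(s+1)^2$ of them, so one is left. ◊

**Claim 2.** *Let $X_1,\dots,X_r$ be disjoint unions of co-components of $G[X]$, with $r\ge(s+2+tm^2(s+1)^3n_0)g$. Suppose each vertex of $S$ touches at most $s+1$ of them, and let $N_i$ be the set of vertices of $S$ that touch $X_i$. Then we can find an $i$ with $t\,\chi(N_i)<\omega_0/(gn_0)$.*

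Twins of a vertex of $S$ lie in $S$ and touch the same sets $X_i$. So at most $(s+1)g$ of the sets $N_i$ meet $Y$, and we discard these. Choose a maximum clique $K_i$ in each remaining $N_i$, and let $H$ be the union of these cliques.

An independent subset of $H$ touches at least as many sets $X_i$ as it has vertices. So $\alpha(H)\le(s+1)^2$ by Lemma 2. As $H$ avoids $Y$, Lemma 1 gives $|H|\le m(s+1)^2\omega_0$. Each vertex lies in at most $s+1$ of the $K_i$, so $\sum|K_i|\le m(s+1)^3\omega_0$. The smallest $K_i$ therefore satisfies $tm|K_i|<\omega_0/(gn_0)$, and $\chi(N_i)\le m|K_i|$. ◊

**Case 2a.** *$U=U'=\emptyset$.*

Call $E_j$ *trivial* if it is a single vertex with no neighbour in $S$. Two trivial sets would give twins in $I$, so at most one is trivial. By Claim 2, we can choose a non-trivial $E_j$ whose set $N$ of neighbours in $S$ satisfies $t\,\chi(N)<\omega_0/(gn_0)$.

Let $K$ be a maximum clique of $E_j$. Obtain $G'$ from $G$ by deleting $E_j\setminus K$ and all edges between $K$ and $S$. This is a proper subgraph, since a co-component with at least two vertices is not a clique.

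We check that $G'\in\mathcal G$. Let $A$ be a set of $s+4$ vertices of $G'$. Each vertex of $X$ is adjacent to all but at most one term of $I$, and each vertex of $S$ to at most $s+1$ terms. So we can replace the vertices of $A\cap K$ by distinct terms of $I$ that are complete to $(A\cap X)\setminus K$ and anti-complete to $A\cap S$. Hence $G'[A]$ is isomorphic to an induced subgraph of $G$.

Now put $k=\chi(G')$. By Lemma 5, $G'$ has a $k$-colouring in which at most $t\,\chi(N)$ classes meet $N$. Among such colourings, choose one with the fewest classes that meet both $K$ and $N$. Suppose there is such a class. It has the form $\{z\}\cup A$ with $z\in K$ and $A\subseteq S$.

Apply Claim 1 with this $A$, with $\mathcal B=\emptyset$, and with $\mathcal A$ consisting of the sets $C\setminus K$ for the classes $C$ that meet $N$. Since $A$ touches $E_j$, the resulting vertex $y$ is not in $E_j$. Its class $C'$ avoids $N$, and $C'\cap X$ lies in the co-component of $y$. So we may exchange $z$ and $C'\cap X$. The number of classes meeting $N$ is unchanged, and fewer classes meet both $K$ and $N$, a contradiction.

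Thus no class meets both $K$ and $N$. As $\chi(E_j)=|K|$, we can colour $E_j$ with the colours used on $K$. This gives a $k$-colouring of $G$.

**Case 2b.** *$U\cup U'\ne\emptyset$.*

Claims 1 and 2 do not refer to the order of $I$. So, reversing $I$ if necessary, we may assume that $U\ne\emptyset$. By Lemma 4(a) and (b), all the sets $U_a$ have the same chromatic number $w$, where $1\le w<s$.

The *threshold* of $z\in X$, if it exists, is now the least $a$ such that $z$ has a non-neighbour in $U_a$. It is constant on co-components. By Lemma 4(f), $z$ is complete to the earlier sets $U_l$ and anti-complete to the later ones.

Put $d=(3s+1)p+1$. Take as many disjoint intervals $[j,j+d]$ as possible with $j>p+(s+1)^2+s+3$ and $j+d\le n-s-2$. For each interval, consider the set of vertices of $X$ whose threshold lies in it. By Lemma 4(h), a vertex of $S$ touches at most $s$ of these sets. As $q$ is large, Claim 2 gives an interval $[j,j+d]$ such that the set $N$ of vertices of $S$ touching the corresponding subset of $X$ satisfies $t\,\chi(N)<\omega_0/(gn_0)$.

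Let $G'=G\setminus U_j$. Choose an optimal colouring of $G'$ that maximises the size of the family $\mathcal B_0$ of classes anti-complete to $U_j$. If $|\mathcal B_0|\ge w$, then the colouring extends to $G$ and we are done. Suppose that $|\mathcal B_0|<w$.

By Lemma 5, recolour the classes outside $\mathcal B_0$ so that at most $2st$ of them meet $U\cup U'$. Add these to $\mathcal B_0$ to form a family $\mathcal B$, so $|\mathcal B|\le p$. Next recolour the classes outside $\mathcal B$ so that at most $t\,\chi(N)$ of them meet $N$, and let $\mathcal A$ be the family of those that do. By maximality, no new class is anti-complete to $U_j$.

Call a class of $\mathcal B$ *blocked* if it contains a vertex of $U'$, or a vertex of $S$ that touches $U_j$. By Lemma 4(g), a blocked class meets at most $3s+1$ sets $U_a$ with $a>j$. So for some $a\in(j,j+d]$, no class meeting $U_a$ is blocked. As $\chi(U_a)=w$, one such class $C_2$ is not in $\mathcal B_0$.

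The class $C_2$ touches $U_j$, and it can do so only through $C_2\cap X$. This set lies in one co-component, touches $U_j$ and has a non-neighbour in $U_a$. Hence its threshold lies in $[j,a]$. It follows that all its neighbours in $S$ lie in $N$. It also follows that $C_2\cap U$ lies in sets $U_l$ with $l>j$.

By $(\dagger)$ and the lower bound on $j$, there is an $i\le j$ such that $E_i$ is anti-complete to $C_2\cap S$ and the class $C_1$ of $x_i$ is not in $\mathcal B$. Then $C_1\subseteq E_i\cup S$. By Lemma 4(c), $E_i$ is anti-complete to $U_l$ for all $l\ge j$.

Apply Claim 1 to $\mathcal A$, $\mathcal B\cup\{C_1\}$ and $A=C_1\cap S$, and let $C_3$ be the class of the resulting vertex $y$. Then $C_3\subseteq X\cup(S\setminus N)$, and $C_3\cap X$ is anti-complete to $C_1\cap S$. Replace $C_1,C_2,C_3$ by
$$(C_1\setminus X)\cup(C_3\cap X),\qquad (C_2\setminus X)\cup(C_1\cap X),\qquad (C_3\setminus X)\cup(C_2\cap X).$$
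All three sets are independent, and the second is anti-complete to $U_j$. The classes of $\mathcal B_0$ are unchanged, so this contradicts the maximality of $|\mathcal B_0|$.

In every case, $G'$ is found by searching through sequences of constant length and computing maximum cliques in graphs of $\mathcal G$. This takes polynomial time. ∎

Theorem 4 now follows by applying Lemma 9 until at most $c$ twin classes remain. Each application deletes a vertex or an edge, so there are at most $|V(G)|+|E(G)|$ of them. ∎

## 4 The Proofs of Theorems 2 and 3

**Theorem 3 (restated).** *For all $s,s'\ge0$, Colouring is polynomial-time solvable on $(sP_1+P_4,\overline{s'P_1+P_4})$-free graphs.*

*Proof.* Increasing $s$ or $s'$ enlarges the class, so we may assume that $s=s'\ge1$. By Theorem 4, it suffices to compute the chromatic number of a graph $G'$ with at most $c$ twin classes. Such graphs have bounded neighbourhood diversity, for which Colouring is known to be tractable [11]. We include a short argument.

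An induced subgraph of $G'$ is determined up to isomorphism by its number of vertices in each twin class. So there are at most $(|V(G')|+1)^c$ types of induced subgraph. An independent set contains at most one vertex from each twin class, so there are at most $2^c$ types of independent set. We can therefore evaluate the recurrence $\chi(H)=1+\min_A\chi(H\setminus A)$, where $A$ ranges over the non-empty independent sets of $H$, by dynamic programming in polynomial time. ∎

**Theorem 2 (restated).** *Let $H$ be any graph. If $H$ or $\overline H$ is an induced subgraph of $K_{1,3}$, $P_2+P_3$, $P_5$ or $sP_1+P_4$ for some $s\ge0$, then Colouring and Clique Cover on $(H,\overline H)$-free graphs are polynomial-time solvable. For every other $H$ both problems are NP-complete.*

*Proof.* The class is closed under complementation, so it suffices to consider Colouring. If $H$ or $\overline H$ is an induced subgraph of some $sP_1+P_4$, we apply Theorem 3. If $H$ or $\overline H$ is an induced subgraph of $K_{1,3}$, $P_2+P_3$ or $P_5$, then $H$ has at most five vertices and we apply Theorem 1.

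Suppose neither holds. Each of $sP_1+P_2$ and $sP_1+P_3$ is an induced subgraph of $sP_1+P_4$. So $H$ is not excluded from Theorem 1, and it is not among the polynomial-time cases of that theorem. Hence Colouring is NP-complete. ∎
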